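# Computing the volume of a Gaussian polytope is hard on average

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that exactly computing the volume of a random polytope is #P-hard on average. The polytope is the convex hull of $n$ independent standard Gaussian points in $\mathbb R^d$, where $d^{1+a}\le n\le d^{O(1)}$ for a fixed $a>0$, and the coordinates are given to $N$ bits, $10d\log_2 n\le N\le d^{O(1)}$. If a polynomial-time algorithm returns the volume with inverse polynomial probability, then $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$. To our knowledge, only worst-case hardness was previously known for polytope volumes.

The proof adapts the interpolation and list-decoding method that Gamarnik and Kızıldağ applied to the Sherrington–Kirkpatrick model. Volume is only piecewise polynomial, so interpolation cannot reach a worst-case input. We show instead that the piece containing a typical input is itself hard to evaluate, by hiding an arbitrary 3-CNF formula among the facets of a Gaussian polytope. We also prove the corresponding result for machines operating on real numbers.

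## 1 Introduction

This paper concerns the complexity of computing the volume of a random polytope in high dimension. Let $G$ be an $n\times d$ matrix with independent standard normal entries. The convex hull of its rows is the *Gaussian polytope*, a basic model of stochastic geometry since the work of Rényi and Sulanke [RS63]. For fixed $d$, its volume obeys a central limit theorem [BV07] and can be computed efficiently by triangulation. When $d$ and $n/d$ both grow, the expected number of facets is $((4\pi+o(1))\log(n/d))^{(d-1)/2}$ [BLR18], and listing them is no longer feasible.

In the worst case, computing the volume of a polytope is #P-hard, whether it is given by vertices or by inequalities [DF88, Kha93]. The volume can nevertheless be approximated to relative error $\epsilon$ in randomized time polynomial in the input size and $1/\epsilon$ [DFK91]. The instances in the hardness proofs are highly structured, and random polytopes are in several respects much simpler than general ones [New19]. This leaves the question of whether exact volume computation is hard on typical inputs. For the permanent, the analogous question was answered more than thirty years ago. We know of no earlier answer for the volume of a natural random polytope.

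Our main result answers it for Gaussian polytopes. Suppose that $d^{1+a}\le n\le d^b$ and that the input is $G$ truncated to a sufficiently large polynomial number of bits. Then a polynomial-time algorithm that is correct with probability $d^{-k}$, for any constant $k$, gives a randomized polynomial-time algorithm for every problem in #P.

The method descends from Lipton's reduction for the permanent over a finite field [Lip91]. One restricts the permanent to a random line through a worst-case matrix and interpolates. Feige and Lund [FL92] lowered the required success probability. Cai, Pavan and Sivakumar [CPS99] reached inverse polynomial success by combining Sudan's list decoder [Sud97] with downward self-reducibility. Gamarnik and Kızıldağ [GK21], whose work is our starting point, carried this argument to the Sherrington–Kirkpatrick partition function. Their key observation is that a truncated continuous variable is nearly uniform at fine arithmetic scales, so that algebraic decoding applies to Gaussian inputs. Related reductions are known for Gaussian permanents [AA11] and for clique counts in random hypergraphs [BBB19].

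In all of these problems, one polynomial describes both the random input and the worst-case input. Volume is instead given by a different polynomial on each of exponentially many cells, and interpolation near a random input reveals only the polynomial of that cell. We deal with this in three steps.

First, we use the nearly uniform low-order bits of the input to evaluate the polynomial of its cell at an arbitrary small integer matrix. Second, we choose that matrix so that only the facets containing one prescribed face, and having a prescribed form, contribute. Third, we sample a polytope in which these facets correspond to the satisfying assignments of a given formula. The main work is to prove that the law of this polytope dominates an inverse polylogarithmic multiple of the Gaussian law, outside a set of superpolynomially small probability.

Some of the ingredients have precedents. Dyer and Frieze [DF88] already used the local polynomiality of a volume to count Boolean solutions. Extracting a leading coefficient appears in average-case reductions such as [BDFH24]. Comparing a planted law with a null law through a second moment is standard, see for example [JP00].

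In the second part of the paper, the algorithm receives $G$ itself and performs exact real arithmetic. Our decoder uses only field operations, so inverse polynomial success probability suffices in this model too.

We end with notation. The rows of a matrix $X$ are $X_1,\dots,X_n$, and $X_F$ is the submatrix with row set $F$. The volume of the convex hull of the rows is $\operatorname{vol}(X)$. We identify a facet with its set of row indices. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the largest absolute entry, and $\lfloor\cdot\rfloor$ for the entrywise floor. The standard Gaussian measure is $\gamma$, and $\bar\Phi$ is the standard normal upper tail. Logarithms without a subscript are natural. A quantity is *negligible* if it is $n^{-\omega(1)}$. All estimates are for large $d$ and are uniform over the formula being encoded.

## 2 Average-Case Hardness with Finite-Precision Inputs

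### 2.1 Model and Main Result

Fix constants $a,b,k>0$. Let $n=n(d)$ and $N=N(d)$ be integer sequences, computable in time polynomial in $d$, with
$$d^{1+a}\le n\le d^b,\qquad 10\,d\log_2 n\le N\le d^b .$$
The input is $G^{[N]}=2^{-N}\lfloor 2^NG\rfloor$, and the required output is the rational number $\operatorname{vol}(G^{[N]})$.

**Theorem 2.1.** *Suppose that a possibly randomized algorithm $\mathcal A$ runs in time polynomial in $d$ and satisfies*
$$\mathbb P\big(\mathcal A(G^{[N]})=\operatorname{vol}(G^{[N]})\big)\ge d^{-k}$$
*for all large $d$. Then $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.*

The number $d!\,2^{Nd}\operatorname{vol}(G^{[N]})$ is an integer, so a sufficiently accurate approximation determines the volume. The theorem therefore also rules out approximation to relative error $\epsilon$ in time polynomial in $d$ and $\log(1/\epsilon)$, on any inverse polynomial fraction of these inputs.

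### 2.2 Proof of Theorem 2.1

We may assume that $a\le1$ is rational. Let $\varphi$ be a CNF formula in $m$ variables, each clause having at most three literals, on distinct variables. Let $\#\varphi$ be its number of satisfying assignments. Let $\ell$ be the largest of $m$, the number of clauses, and a suitable constant. Put
$$d=\lceil \ell^{200/a}\rceil,\quad R=n/d,\quad h_0=\sqrt{2\log R},\quad K=\lceil\log^2n\rceil,\quad N_0=\lceil5d\log_2n\rceil .$$
Then $d,R\ge\ell^{200}$, and the logarithms of $\ell,d,R,n$ all have the same order.

Call a pair $(W,Y)\in\mathbb Z^{n\times d}\times\{-1,0,1\}^{n\times d}$ *valid* if there is a homogeneous polynomial $P$ of degree $d$, with integer coefficients, such that
$$d!\operatorname{vol}(X)=P(X)\ \text{ whenever }\ \|2^{N_0}X-W\|_\infty\le2,\qquad\text{and}\qquad |P(Y)|=\#\varphi. \tag{1}$$
The following proposition is the core of the proof. Theorem 2.1 will follow from it by list decoding.

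**Proposition 2.2.** *There is a randomized polynomial-time algorithm that maps $\varphi$ to a pair $(W,Y)$ such that, uniformly over all functions $\alpha:\mathbb Z^{n\times d}\to[0,1]$,*
$$\mathbb E\big[\alpha(W)\mathbf 1\{(W,Y)\text{ is valid}\}\big]\ge\frac{1}{12K}\,\mathbb E\,\alpha(\lfloor2^{N_0}G\rfloor)-n^{-\omega(1)} .$$

*Proof.* We begin with the polynomial. Call $X\in\mathbb R^{n\times d}$ *regular* if the following hold:

- $\|X\|_\infty\le n$, and the origin is interior to the convex hull of the rows.
- All maximal minors of $X$ and of $(X,\mathbf 1)$ have absolute value at least $n^{-2d}$.
- No entry of $2^{N_0}X$ is within $2^{-d}$ of an integer.

For regular $X$, define
$$P_X(X')=\sum_{F\text{ a facet of }X}\operatorname{sign}(\det X_F)\,\det X'_F . \tag{2}$$
Each term is independent of the ordering of $F$, provided that both determinants use the same one.

**Lemma 2.3.** *The matrix $G$ is regular except with negligible probability. If $X$ is regular and $\|X'-X\|_\infty\le3\cdot2^{-N_0}$, then $d!\operatorname{vol}(X')=P_X(X')$.*

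This is proved in Section 5.1.

We next describe a sampling procedure over the reals. Encode $\varphi$ by the affine functions
$$g_{(j,0)}(y)=y_j,\qquad g_{(j,1)}(y)=1-y_j,\qquad g_C(y)=(\text{sum of the literals of }C)-\tfrac12 .$$
Here $j\le m$, $C$ ranges over the clauses, and a negated variable is read as $1-y_j$. Let $S$ be the set of labels of these functions, so $|S|\le3\ell$. Write $g_l(y)=g_{l,0}+\sum_jg_{l,j}y_j$. Let $\mathcal B_l\subset\mathbb R^{m+1}$ be the cube of half-width $n^{-4}$ centered at
$$(n^{-2}g_{l,0},\,g_{l,1},\dots,g_{l,m}).$$
Every point of $\mathcal B_l$ has norm at most $2$. Set
$$r=\ell^{15},\quad d_0=d-r+1,\quad D=\lceil\sqrt R\rceil,\quad\tau=2^{-K},\quad\delta=4^{-K}.$$
Let $T$ be a set of $r-m-1$ further labels, and let $w=|S|+|T|\le2r$.

Reserve $\rho=KwD\le R^{0.6}$ of the $n$ rows and divide them into $K$ *pools*. Each pool contains one group of $D$ rows for every label in $S\cup T$. The remaining rows form the *base*. We regard $\mathbb R^{d_0}$ as the span of the first $d_0$ coordinates of $\mathbb R^d$.

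**Step 1: a face of the base.** Draw the base rows independently from $\gamma$, and draw $c$ uniformly from the unit sphere of $\mathbb R^{d_0}$. Solve the linear program
$$\max\{\langle c,v\rangle:\ v\in\mathbb R^{d_0},\ \langle v,X_i\rangle\le1\text{ for all base rows }i\}. \tag{3}$$
The procedure aborts unless there is a unique optimum $v^*$ whose set $I$ of tight constraints has size $d_0$. Put $h=1/|v^*|$ and $u=hv^*$.

The affine hull of the rows in $I$ has codimension $r$ in $\mathbb R^d$. Let $E$ be the $r$-dimensional linear subspace orthogonal to it, and let $\mu$ be its point nearest to the origin. Then $u,\mu\in E$, and $\mu=hu+\beta$ with $\beta\perp u$. With $\Pi$ denoting orthogonal projection, define an affine surjection $\psi:\mathbb R^d\to E$ by
$$\psi(x)=\frac{h-\langle u,x\rangle}{\delta}\,u+\Pi_{E\cap u^\perp}(x-\mu).$$
It vanishes on the rows in $I$.

**Step 2: the formula.** For $l\in T$, draw independent standard Gaussian vectors $z_l\in E$. Let $U$ be their orthogonal complement in $E$, which has dimension $m+1$. Draw a uniformly random orthonormal basis $\Theta=(\theta_0,\dots,\theta_m)$ of $U$.

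For each $l\in S$, independently draw $\zeta_l$ uniformly from $\mathcal B_l$. Let $z_l$ be $\Theta\zeta_l$ plus an independent standard Gaussian vector in $E\cap U^\perp$. Thus $\Theta^{\mathsf T}z_l=\zeta_l$.

**Step 3: the reserved rows.** Choose a pool uniformly, and choose one row uniformly from each of its groups. We identify each chosen row with its label $l$. Define $X_l$ by requiring $\psi(X_l)=z_l$ and taking $\Pi_{E^\perp}X_l$ to be an independent standard Gaussian vector in $E^\perp$. Draw all other reserved rows independently from $\gamma$.

**Step 4: the matrix $Y$.** Let $F_0=I\cup T$, so that $|F_0|=d-m$. The rows of $Y$ in $F_0$ are the coordinate vectors $e_{m+1},\dots,e_d$. Row $(j,0)$ is $e_j$, row $(j,1)$ is $-e_j$, and all other rows are zero.

We now specify when the procedure succeeds. Given the base, call $c$ *good* if Step 1 does not abort and
$$h_0-1\le h\le|\mu|\le h_0+1,\qquad |u-c|\le2/\sqrt{h_0}, \tag{4}$$
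and if no base row outside $I$ lies in the cap
$$H_c=\{x:\langle u,x\rangle>h-\tau\}.$$
Put $\Lambda=(\log n)^{2/3}$. Let $\mathcal H$ be the event that $\langle\theta_0,u\rangle\ge1/n$ and that, for all $l,l'\in S\cup T$,
$$\big|\langle z_l,z_{l'}\rangle-r\mathbf 1\{l=l'\}\big|\le\ell^{10},\qquad|\langle z_l,u\rangle|\le\Lambda,\qquad|\langle z_l,\beta\rangle|\le\Lambda|\beta|. \tag{5}$$
The procedure *succeeds* if $c$ is good, $\mathcal H$ occurs, and no unchosen reserved row lies in $H_c$. It never needs to test these conditions.

**Lemma 2.4.** *If the procedure succeeds and $X$ is regular, then $|P_X(Y)|=\#\varphi$.*

The proof is in Section 5.2. It remains to compare the law of $X$ with that of $G$. Two estimates are needed, proved in Sections 5.3 and 5.4.

**Lemma 2.5.** *Except with negligible probability over the base, the good directions have measure at least $0.9$ on the sphere.*

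Fix the base and a good $c$. Let $\lambda_c$ be the density, relative to $\gamma^{\otimes w}$, of the subprobability law of the chosen rows on the event $\mathcal H$. Let $\lambda_{c,J}$ be its marginal on the labels $J\subseteq S\cup T$. Define the slab
$$\Sigma_c=\{x:|\langle u,x\rangle-h|\le\delta\Lambda\}.$$

**Lemma 2.6.** *Uniformly over bases and good directions, $\mathbb P(\mathcal H)\ge0.45$, and for every $J$,*
$$\lambda_{c,J}\big((x_l)_{l\in J}\big)\le\prod_{l\in J}\delta^{-1}R^{1+o(1)}\,\mathbf 1\{x_l\in\Sigma_c\}.$$

The chosen rows lie extremely close to one hyperplane. However, there are many nearly orthogonal good directions, and averaging over them conceals this coincidence. The next lemma, proved in Section 5.5, makes this precise.

**Lemma 2.7.** *Let $\mathcal L$ be the density, relative to the law of $G$, of the subprobability law of $X$ on the event of success. Then $\mathcal L(G)\ge1/(12K)$ except with negligible probability.*

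Finally, Section 5.6 shows that the procedure can be carried out with finitely many bits.

**Lemma 2.8.** *There is a randomized polynomial-time algorithm that can be coupled with the procedure as follows. Outside an event of negligible probability, it outputs $(\lfloor2^{N_0}X\rfloor,Y)$ whenever the procedure succeeds and $X$ is regular.*

By Lemmas 2.3 and 2.4, success and regularity imply that $(\lfloor2^{N_0}X\rfloor,Y)$ is valid, with $P=P_X$. For the algorithm of Lemma 2.8, it follows that
$$\mathbb E\big[\alpha(W)\mathbf 1\{\text{valid}\}\big]\ge\mathbb E\big[\alpha(\lfloor2^{N_0}G\rfloor)\,\mathbf 1\{G\text{ regular}\}\,\mathcal L(G)\big]-n^{-\omega(1)}.$$
Lemmas 2.3 and 2.7 now give the proposition. ∎

We need two known algebraic tools. The first is Sudan's decoder [Sud97], with factorization replaced by power series lifting as in [AP00].

**Lemma 2.9.** *Let $(t_i,y_i)$, $i\le L$, be pairs over a field, with distinct $t_i$. Using $\operatorname{poly}(L,d)$ field operations and zero tests, one can compute a list of at most $L$ polynomials that contains every polynomial of degree at most $d$ passing through more than $\sqrt{2dL}$ of the pairs.*

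The second is a randomized form of a theorem of Cai and Hemachandra [CH91].

**Lemma 2.10.** *Suppose that a randomized polynomial-time algorithm, given any $\varphi$, outputs a list of integers that contains $\#\varphi$ with at least inverse polynomial probability. Then $\mathsf P^{\#\mathsf P}=\mathsf{BPP}$.*

Proofs of both are included in Sections 5.7 and 5.8.

We return to Theorem 2.1. Put $\varepsilon=d^{-k-1}$ and $L=\lceil3d/\varepsilon^2\rceil$, where we may take $k$ to be an integer. Sample $(W,Y)$ by Proposition 2.2. Let $\Xi$ be an independent matrix whose entries are independent and uniform on $[0,1)\cap2^{N_0-N}\mathbb Z$. Run $\mathcal A$ on
$$X(t)=2^{-N_0}(W+\Xi)+t\,2^{-N}Y,\qquad t=1,\dots,L. \tag{6}$$

Let $\alpha(W)$ be the probability, given $W$, that $\mathcal A$ is correct on $2^{-N_0}(W+\Xi)$. On any interval of length $2^{-N_0}$ inside $[-n,n]$, the normal density varies by a factor $1+O(n2^{-N_0})$. Hence the laws of $G^{[N]}$ and $2^{-N_0}(\lfloor2^{N_0}G\rfloor+\Xi)$ are at negligible total variation distance, and
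$$\mathbb E\,\alpha(\lfloor2^{N_0}G\rfloor)\ge d^{-k}-n^{-\omega(1)}.$$
Given $(W,Y)$, the shift by $t2^{-N}Y$ changes the law of the query by at most $ndL2^{N_0-N}$ in total variation. This is also negligible. Proposition 2.2 therefore gives, for every $t$,
$$\mathbb P\big((W,Y)\text{ is valid and }\mathcal A\text{ is correct on }X(t)\big)\ge2\varepsilon .$$
A variable in $[0,1]$ with mean at least $2\varepsilon$ is at least $\varepsilon$ with probability at least $\varepsilon$. So, with probability at least $\varepsilon$, the pair is valid and at least $\varepsilon L>\sqrt{2dL}$ answers are correct.

On this event, (1) applies to every $X(t)$, and
$$f(t):=P\big(2^{N-N_0}(W+\Xi)+tY\big)=d!\,2^{Nd}\operatorname{vol}(X(t)),\qquad t=1,\dots,L. \tag{7}$$
The polynomial $f$ has integer coefficients and degree at most $d$. By homogeneity, its coefficient of $t^d$ is $P(Y)=\pm\#\varphi$.

Find a prime $p>\max(L,2^{m+1})$ of polynomial bit length by random search. Multiply the answers of $\mathcal A$ by $d!\,2^{Nd}$, replace nonintegers by zero, and apply Lemma 2.9 over $\mathbb F_p$. For each polynomial in the list, lift its coefficient of $t^d$ to $(-p/2,p/2)$ and output the absolute value. The resulting list contains $\#\varphi$ with inverse polynomial probability. Lemma 2.10 completes the proof. ∎

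## 3 Average-Case Hardness with Real Inputs

### 3.1 Model and Main Result

A *randomized real machine* is a Blum–Shub–Smale machine [BSS89] that may also draw independent uniform numbers from $[0,1]$. Arithmetic operations, comparisons and draws have unit cost. Let $a,b,k$ and $n(d)$ be as in Section 2.1.

**Theorem 3.1.** *Suppose that a polynomial-time randomized real machine $\mathcal A$ satisfies $\mathbb P(\mathcal A(G)=\operatorname{vol}(G))\ge d^{-k}$ for all large $d$. Then every function in #P is computable, with error probability at most $1/3$, by a polynomial-time randomized real machine.*

### 3.2 Proof of Theorem 3.1

A real machine can simulate the algorithm of Proposition 2.2. Set $N=2N_0$, let $\Xi$ be uniform on $[0,1)^{n\times d}$, and make the queries (6). The two total variation estimates following (6) hold unchanged, with $G$ in place of $G^{[N]}$. With probability at least $\varepsilon$, the pair is therefore valid and more than $\sqrt{2dL}$ of the rescaled answers agree with the polynomial $f$ in (7).

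This polynomial now has real coefficients, but its coefficient of $t^d$ is still $\pm\#\varphi$. Apply Lemma 2.9 over $\mathbb R$. For each candidate, binary search decides whether the absolute value of that coefficient is an integer in $[0,2^m]$, and finds its digits if so. We obtain a list containing $\#\varphi$ with probability at least $\varepsilon$. The proof of Lemma 2.10 uses the list algorithm only as a subroutine, so it applies on a real machine. ∎

## 4 Conclusion and Future Work

We have shown that the volume of a Gaussian polytope is #P-hard to compute on any inverse polynomial fraction of inputs, in both models of computation. Three natural cases are not covered.

The first is $n=\Theta(d)$. Our construction needs a reserved point to be unlikely to cut off a given face of the base, and this fails when $n/d$ is bounded.

The second is precision $N=O(\log n)$, which suffices for the Sherrington–Kirkpatrick model [GK21]. We use more bits in order to keep all queries in one cell.

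The third is the intersection of random halfspaces. Its volume is locally a rational function that can have exponential degree, so polynomial list decoding does not apply directly.

## 5 Appendix: Proofs of the Technical Lemmas

### 5.1 Proof of Lemma 2.3

The absolute determinant of a $d\times d$ standard Gaussian matrix is distributed as a product of independent variables $\chi_1,\dots,\chi_d$. We have $\mathbb P(\chi_1\le t)\le\sqrt{2/\pi}\,t$, $\mathbb E\chi_2^{-1}=\sqrt{\pi/2}$, and $\mathbb E\chi_j^{-1}\le1$ for $j\ge3$. The absolute determinant is thus at most $t$ with probability at most $t$.

After an orthogonal transformation of the rows, a maximal minor of $(G,\mathbf 1)$ is $\pm\sqrt{d+1}$ times such a determinant. A union bound over at most $2n^{d+1}$ minors gives the condition on minors.

If the origin is not interior, some $d$ rows span a hyperplane with all other rows in a halfspace of Gaussian measure at most $1/2$. This has probability at most $2n^d2^{-(n-d)}$. The other two requirements fail with probability $O(nd\,2^{-d})$.

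For the second assertion, replacing $X$ by $X'$ changes each minor by at most
$$(d+1)!\,(d+1)(n+1)^d\cdot3n^{-5d}<n^{-2d}.$$
No minor changes sign. These signs determine the facets and the side of each facet containing the origin. Decomposing the polytope into cones over its facets gives $d!\operatorname{vol}(X')=\sum_F|\det X'_F|=P_X(X')$. ∎

### 5.2 Proof of Lemma 2.4

For $\sigma\in\{0,1\}^m$, let $F_\sigma$ consist of the rows $(1,\sigma_1),\dots,(m,\sigma_m)$, followed by $F_0$. These are the only $d$-sets on which $Y$ has a nonzero determinant, and $\det Y_{F_\sigma}=(-1)^{\sum_j\sigma_j}$. We determine which of them are facets and then compute the signs in (2).

For $l\in S$, set $\tilde g_l(y)=n^2\langle(1,n^{-2}y),\zeta_l\rangle$. Its coefficients differ from those of $g_l$ by at most $n^{-2}$. The system $\tilde g_{(j,\sigma_j)}(y)=0$, $j\le m$, therefore has a unique solution $y^\sigma$, and $\|y^\sigma-\sigma\|_\infty\le1/n$. For every other label $l\in S$, we have $|g_l(\sigma)|\ge1/2$, so $\tilde g_l(y^\sigma)$ has the same sign as $g_l(\sigma)$.

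Define
$$\theta^\sigma=\Theta(1,n^{-2}y^\sigma),\qquad A_\sigma(x)=\langle\theta^\sigma,\psi(x)\rangle .$$
The affine function $A_\sigma$ vanishes on the rows in $I$, since $\psi$ does. It vanishes on the rows in $T$, since $\theta^\sigma\in U$. For $l\in S$, we have $A_\sigma(X_l)=n^{-2}\tilde g_l(y^\sigma)$. In particular, it vanishes on $F_\sigma$.

The event $\mathcal H$ gives $\langle\theta^\sigma,u\rangle\ge1/(2n)$, and $|\theta^\sigma|\le2$. Let $x$ be the origin or a row outside $I\cup T\cup S$. Then $h-\langle u,x\rangle\ge\tau$ and $|x-\mu|\le n^2$, so
$$A_\sigma(x)\ge\frac{\tau}{2n\delta}-2n^2=\frac{2^K}{2n}-2n^2>0 .$$
The only rows on the negative side of $A_\sigma$ are thus the clauses violated by $\sigma$. Hence $F_\sigma$ is a facet if and only if $\sigma$ satisfies $\varphi$.

For the signs, let $\Psi:\mathbb R^{d+1}\to\mathbb R^{m+1}$ be the linear map with $\Psi(x,1)=\Theta^{\mathsf T}\psi(x)$. It is surjective. By regularity, the $d-m$ vectors $(X_i,1)$, $i\in F_0$, are independent, so they span its kernel. Up to a fixed sign, $\det X_{F_\sigma}$ is the determinant formed by $(0,1)$ and the vectors $(X_i,1)$, $i\in F_\sigma$. Passing to the quotient by the kernel gives
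$$\det X_{F_\sigma}=C\det\big[\Psi(0,1),\,\zeta_{(1,\sigma_1)},\dots,\zeta_{(m,\sigma_m)}\big],$$
where $C\ne0$ does not depend on $\sigma$.

The functional $(1,n^{-2}y^\sigma)$ vanishes on the last $m$ columns. It is positive on the first column, because $A_\sigma(0)>0$, and also on $(1,0,\dots,0)$. We may therefore replace the first column by $(1,0,\dots,0)$ without changing the sign. What remains is an $m\times m$ determinant whose entries are within $n^{-4}$ of $\operatorname{diag}((-1)^{\sigma_j})$.

It follows that $\operatorname{sign}\det X_{F_\sigma}=\operatorname{sign}(C)(-1)^{\sum_j\sigma_j}$. Each satisfying assignment contributes $\operatorname{sign}(C)$ to $P_X(Y)$. ∎

### 5.3 Proof of Lemma 2.5

By Markov's inequality, it suffices to show that each fixed $c$ is good except with negligible probability over the base. We use repeatedly that $e^{\eta h_0}$ exceeds every power of $\log n$, for fixed $\eta>0$.

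*Lower bound on $h$.* Project the base rows to $\mathbb R^{d_0}$. Suppose that their convex hull has a facet at signed distance less than $h_0-1$ from the origin. Then some $d_0$ rows span an oriented hyperplane that cuts off Gaussian measure at least $\bar\Phi(h_0-1)\ge4(\log n)/R$, and the part cut off contains none of the other rows. There are at least $n/2$ other rows, so this has probability at most $2n^de^{-2d\log n}$.

Otherwise the projected hull contains the ball of radius $h_0-1$ about the origin. Program (3) is then bounded and almost surely nondegenerate, and $h\ge h_0-1$.

*Upper bound on $|\mu|$.* For a fixed set of $d_0$ rows, $\mu$ is the projection of their centroid onto $E$. The space $E$ depends only on their differences, which are independent of the centroid. Thus $|\mu|$ is distributed as $\chi_r/\sqrt{d_0}$.

There are at most $(3R)^{d_0}$ such sets, and $\mathbb P(\chi_r\ge\sqrt r+t)\le e^{-t^2/2}$. Except with probability $e^{-d_0}$, all of them satisfy
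$$|\mu|\le\sqrt{r/d_0}+\sqrt{2\log(3R)+2}\le h_0+1 .$$
Also, $h=\langle u,\mu\rangle\le|\mu|$.

*The direction of $u$.* Write each projected base row as $\xi_ic+x_i$, with $x_i\perp c$. The $\xi_i$ and $x_i$ are independent Gaussians. Let $J=\{i:\xi_i>h_0+\frac12\}$, whose expected size is at most $de^{-h_0/2}$. Except with negligible probability,
$$|J|\le2de^{-h_0/2},\qquad\max_i\xi_i\le\log n,\qquad\tfrac34\le|x_i|^2/d\le2\ \text{ for all }i .$$
Given $J$ and $x_i$ satisfying these bounds, the variable $d^{-1}\langle x_i,\sum_{j\in J\setminus\{i\}}x_j\rangle$ is centered Gaussian with variance at most $4e^{-h_0/2}$. Except with negligible probability, all these variables have absolute value at most $1/(4\log n)$.

Now put
$$v=c-\frac{2\log n}{d}\sum_{j\in J}x_j .$$
Then $\langle v,X_i\rangle\le0$ for $i\in J$, and $\langle v,X_i\rangle\le h_0+1$ for the other base rows. Thus $v/(h_0+1)$ is feasible in (3), with value $1/(h_0+1)$. Consequently $\langle c,u\rangle\ge(h_0-1)/(h_0+1)$, which gives $|u-c|^2\le4/h_0$.

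*The cap.* A given set $I$ is the optimal tight set precisely when $c$ lies in the cone of its projected rows and all other base rows satisfy $\langle u,X_i\rangle<h$. Here $u$ and $h>0$ are computed from $X_I$. Conditionally on $X_I$ and this event, the other rows are independent Gaussians restricted to a halfspace of measure at least $1/2$. Each lies in $H_c$ with probability at most $\tau$, and $n\tau$ is negligible. ∎

### 5.4 Proof of Lemma 2.6

*The probability of $\mathcal H$.* The joint law of $\Theta$ and the $z_l$ is invariant under orthogonal maps of $E$. Hence $\langle\theta_0,u\rangle\ge1/n$ with probability $1/2-o(1)$.

We can write $z_l=z'_l$ for $l\in T$ and $z_l=z'_l+\Theta(\zeta_l-\Theta^{\mathsf T}z'_l)$ for $l\in S$. Here the $z'_l$ are independent standard Gaussians in $E$, and those with $l\in S$ are independent of $\Theta$. With probability $1-o(1)$, all $|z_l-z'_l|\le\ell$, and the Gram matrix of the $z'_l$ is entrywise within $\ell^9$ of $r$ times the identity. Since $\sqrt r=\ell^{7.5}$, the first condition in (5) follows.

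Given $|z_l|\le2\sqrt r$, the direction of $z_l$ is uniform. Each of the other conditions in (5) then fails with probability at most $2e^{-\Lambda^2/8}$, which is negligible. Thus $\mathbb P(\mathcal H)\ge0.45$.

*The marginals in $E$.* Let $\omega_J$ be the density of $(z_l)_{l\in J}$ on the event $\mathcal H$, relative to independent standard Gaussians in $E$. It vanishes unless these vectors satisfy (5). We claim that
$$\omega_J\le e^{3|J|}. \tag{8}$$
Given $(z_l)_{l\in T}$ and $\Theta$, the vectors $z_l$, $l\in S$, are independent. Each has relative density at most
$$\frac{e^2(2\pi)^{(m+1)/2}}{\operatorname{Leb}(\mathcal B_l)}\,\mathbf 1\{\Theta^{\mathsf T}z_l\in\mathcal B_l\}, \tag{9}$$
where $\operatorname{Leb}$ is Lebesgue measure. The full joint density, and hence every marginal, is therefore at most $\exp(O(\ell^2\log n))\le e^{\ell^3}$. This proves (8) when $|J|\ge\ell^3$.

Suppose that $|J|<\ell^3$, and put $j=|J\cap S|$. If $j=0$, then $\omega_J\le1$. Otherwise, fix vectors $(z_l)_{l\in J}$ satisfying (5). Given the vectors indexed by $J\cap T$, the frame $\Theta$ is uniform in their orthogonal complement $V\subseteq E$. Put $r_1=\dim V$.

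Let $\Gamma$ be the Gram matrix of the projections onto $V$ of the vectors indexed by $J\cap S$. It is a Schur complement of the Gram matrix of all the vectors indexed by $J$. By (5), its least eigenvalue is at least $r-\ell^{13}=r(1-\ell^{-2})$.

The matrix $(\Theta^{\mathsf T}z_l)_{l\in J\cap S}$ is distributed as $O\Gamma^{1/2}$, where $O$ is an $(m+1)\times j$ corner of a Haar orthogonal matrix of order $r_1$. By [Eat89, Chapter 7], the density of $O$ on the unit ball of the operator norm is
$$\pi^{-(m+1)j/2}\prod_{i=0}^{j-1}\frac{\Gamma_{\!*}((r_1-i)/2)}{\Gamma_{\!*}((r_1-m-1-i)/2)}\ \det(\mathrm{Id}-O^{\mathsf T}O)^{(r_1-m-j-2)/2},$$
where $\Gamma_{\!*}$ is Euler's gamma function. Since $\Gamma_{\!*}(x)/\Gamma_{\!*}(x-t)\le x^t$ for $0\le t<x$, this density is at most $(r/2\pi)^{(m+1)j/2}$.

The density of $O\Gamma^{1/2}$ is then at most $(2\pi)^{-(m+1)j/2}\det(\Gamma/r)^{-(m+1)/2}$. Averaging the product of the bounds (9) over $\Theta$ gives
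$$\omega_J\le e^{2j}\det(\Gamma/r)^{-(m+1)/2}\le e^{2j}(1-\ell^{-2})^{-(m+1)j/2}\le e^{3j}.$$
This proves (8).

*The change of variables.* Suppose that $z=\psi(x)$ is standard Gaussian in $E$ and that $\Pi_{E^\perp}x$ is an independent standard Gaussian. Put $z_0=\langle z,u\rangle$. The density of $x$ relative to $\gamma$ is
$$\delta^{-1}\exp\Big(\tfrac12\big(|\Pi_Ex|^2-|z|^2\big)\Big)=\delta^{-1}\exp\Big(\tfrac12\big((h-\delta z_0)^2-z_0^2+|\beta|^2\big)+\langle\beta,z\rangle\Big). \tag{10}$$
By (4), $|\beta|^2=|\mu|^2-h^2\le4h_0$. Under (5), we therefore have $|\langle\beta,z\rangle|=O((\log n)^{11/12})$. Hence (10) is at most $\delta^{-1}R^{1+o(1)}$, and $x\in\Sigma_c$.

The density $\lambda_{c,J}$ is $\omega_J$ times one factor (10) for each label in $J$. The lemma follows from (8). ∎

### 5.5 Proof of Lemma 2.7

Fix a base for which the set $\mathcal C$ of good directions has measure at least $0.9$. Throughout this proof, all reserved rows are independent with law $\gamma$, and $dc$ is the uniform probability measure on the sphere.

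Let $\iota$ range over the $D^w$ ways of choosing one row from each group of pool $i$. Define
$$Z_i(c)=D^{-w}\sum_\iota\lambda_c(X_\iota)\,\mathbf 1\{\text{no row of pool }i\text{ outside }\iota\text{ lies in }H_c\}.$$
By the definition of the procedure,
$$\mathcal L=\frac1K\sum_{i=1}^K\int_{\mathcal C}Z_i(c)\,\mathbf 1\{\text{no row of another pool lies in }H_c\}\,dc. \tag{11}$$
We first show that some pool gives substantial weight to a well-spread set of directions. We then show that the other pools remove at most half of that weight.

*Moments for one pool.* For good $c$, we have $\gamma(H_c)\le\bar\Phi(h_0-2)\le R^{-1+o(1)}$. Since $\rho\le R^{0.6}$, Lemma 2.6 gives $\mathbb EZ_i(c)\ge0.4$.

Consider two good directions $c,c'$, and two choices $\iota,\iota'$ that agree exactly on the labels in $J$. Integrating out the rows they do not share gives
$$\mathbb E\big[\lambda_c(X_\iota)\lambda_{c'}(X_{\iota'})\big]=\int\lambda_{c,J}\lambda_{c',J}\,d\gamma^{\otimes J}\le\kappa^{|J|},\qquad\kappa=\delta^{-2}R^{2+o(1)}\gamma(\Sigma_c\cap\Sigma_{c'}).$$
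For independent uniform choices, each label belongs to $J$ independently with probability $1/D$. Therefore
$$\mathbb E[Z_i(c)Z_i(c')]\le(1+\kappa/D)^w. \tag{12}$$
Always $\kappa\le e^{4K}$, so the right side is at most $e^{\sqrt d}$.

Call $c,c'$ *close* if $|\langle c,c'\rangle|>1/h_0$. Close pairs have measure at most $2e^{-d_0/(2h_0^2)}\le e^{-3\sqrt d}$. If two good directions are not close, then (4) gives
$$|\langle u,u'\rangle|\le5/\sqrt{h_0}=o(1). \tag{13}$$
Put $q=\langle u,u'\rangle$. The joint density of $\langle u,x\rangle$ and $\langle u',x\rangle$ at a point with both coordinates at least $h_0-2$ is at most
$$(1-q^2)^{-1/2}\exp\Big(-\frac{(h_0-2)^2}{1+|q|}\Big)=R^{-2+o(1)}.$$
Both slabs have width $2\delta\Lambda$, so $\kappa\le R^{o(1)}$. Since $w\le R^{0.1}$ and $D\ge\sqrt R$, the right side of (12) is $1+o(1)$ for such pairs.

*A rich pool exists.* Put
$$M_i=\int_{\mathcal C}Z_i(c)\,dc,\qquad Q_i=\iint_{c,c'\in\mathcal C\text{ close}}Z_i(c)Z_i(c')\,dc\,dc'.$$
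We have shown that $\mathbb EM_i\ge0.36$, $\mathbb EM_i^2\le1+o(1)$ and $\mathbb EQ_i\le e^{-2\sqrt d}$.

Call pool $i$ *rich* if $M_i\ge1/6$ and $Q_i\le e^{-\sqrt d}$. By the Paley–Zygmund and Markov inequalities, each pool is rich with probability at least $1/40$. The pools are independent given the base. The probability that none is rich is thus at most $(39/40)^K$, which is negligible.

*The other pools.* Condition on the rows of pool $i$, and suppose that it is rich. Let $\pi_i$ be the probability measure $Z_i(c)\,dc/M_i$ on $\mathcal C$. Two independent samples from $\pi_i$ are close with probability at most $36e^{-\sqrt d}$.

For $x\sim\gamma$, put $s(x)=\pi_i\{c:x\in H_c\}$. For a fixed positive integer $t$,
$$\mathbb E\,s(x)^t=\mathbb E\,\gamma(H_{c_1}\cap\dots\cap H_{c_t}),$$
where $c_1,\dots,c_t$ are independent samples from $\pi_i$.

If no two of them are close, (13) gives $|u_1+\dots+u_t|^2\le t+o(1)$. Every point of the intersection has inner product at least $t(h_0-2)$ with this sum. It follows that
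$$\mathbb E\,s(x)^t\le36t^2e^{-\sqrt d}+\bar\Phi\Big(\frac{t(h_0-2)}{\sqrt{t+o(1)}}\Big)\le R^{-t+o(1)} .$$
Markov's inequality gives $\mathbb P(s(x)>1/(2\rho))\le R^{-t/3}$ for large $d$. Since $t$ is arbitrary, this probability is negligible, uniformly over the conditioning.

The rows of the other pools are independent of pool $i$. Take a union bound over these rows and over $i$. Except with negligible probability, every rich pool has the property that the directions whose cap contains a row of another pool have $\pi_i$-measure at most $1/2$.

The corresponding integral in (11) is then at least $M_i/2\ge1/12$. Together with Lemma 2.5, this proves the claim. ∎

### 5.6 Proof of Lemma 2.8

Generate all continuous randomness from polynomially many independent Gaussian and uniform seeds. Obtain $c$ by normalizing a Gaussian vector $\tilde c$, and obtain Gaussian vectors in subspaces by orthogonal projection. Obtain $\Theta$ by applying Gram–Schmidt to $m+1$ Gaussian vectors in $U$.

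Let $X^0$ be the matrix of base rows projected to $\mathbb R^{d_0}$. By the determinant bound in Section 5.1, the following hold except with negligible probability:

- All seeds have absolute value at most $n$.
- All maximal minors of $(X^0,\mathbf 1)$, and of $X^0$ with the row $\tilde c$ appended, have absolute value at least $2^{-\operatorname{poly}(d)}$.
- The Gram determinants of $(z_l)_{l\in T}$ and of the vectors defining $\Theta$ are at least $2^{-\operatorname{poly}(d)}$.

The signs of these minors determine the optimal tight set of (3). Rounding the seeds to polynomially many bits preserves the signs, so rational linear programming finds $I$.

Given $I$, the matrix $X$ is computed in a bounded number of stages, each consisting of linear solves, projections, normalizations or Gram–Schmidt. Each stage is expressed through determinants, quotients and square roots. All denominators and radicands have absolute value at least $2^{-\operatorname{poly}(d)}$, and all values are at most $2^{\operatorname{poly}(d)}$.

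Polynomially many bits therefore suffice to approximate $X$ within $2^{-N_0-d-1}$. For regular $X$, this determines $\lfloor2^{N_0}X\rfloor$. The matrix $Y$ depends only on $I$ and the chosen rows' indices. Finally, the seeds and the discrete choices can be sampled to the required accuracy in polynomial time, with negligible failure probability. ∎

### 5.7 Proof of Lemma 2.9

Put $\Delta=\lfloor\sqrt{2dL}\rfloor$. There are at least $(\Delta+1)^2/(2d)>L$ monomials $t^iy^j$ with $i+dj\le\Delta$. By linear algebra, find a nonzero combination $Q(t,y)$ of them that vanishes on all the pairs and has the least possible degree in $y$.

Let $f$ have degree at most $d$ and pass through more than $\Delta$ pairs. Then $Q(t,f(t))$ has degree at most $\Delta$ and more than $\Delta$ zeros. Hence $Q=(y-f(t))Q_1$, where $Q_1$ obeys the same weighted degree bound.

If $Q_1(t,f(t))$ were identically zero, $Q_1$ would vanish on all the pairs, contradicting minimality. Thus $\partial_yQ(t,f(t))=Q_1(t,f(t))$ is a nonzero polynomial of degree at most $\Delta$. It is nonzero at one of the pairs on the graph of $f$.

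At each pair with $\partial_yQ(t_i,y_i)\ne0$, the equation $Q=0$ has a unique formal power series solution in $t-t_i$ with constant term $y_i$. Its coefficients are computed successively, each with one division by $\partial_yQ(t_i,y_i)$. Truncate these series after degree $d$ and output them. One of them is $f$. ∎

### 5.8 Proof of Lemma 2.10

We use the downward self-reduction of [LFKN92, CPS99]. By repetition, we may assume that the list misses the correct value with exponentially small probability. The permanent of a nonnegative integer matrix is a #P function, and the Cook–Levin reduction to 3-CNF can be made parsimonious. We can therefore list candidates for any such permanent.

To compute the permanent of a $0/1$ matrix of large order $t_0$, find a prime $p>2^{t_0^2}$ with $O(t_0^2)$ bits. We show how to compute the permanent of a matrix $B$ of order $t\le t_0$ over $\mathbb F_p$ with one recursive call of order $t-1$.

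By interpolation, find a matrix $C(x)$ of polynomials of degree less than $t$ such that $C(j)$ is $B$ with row $1$ and column $j$ deleted. Then
$$\operatorname{per}B=\sum_{j=1}^tB_{1j}\operatorname{per}C(j).$$
Lift the coefficients of $C$ to $\{0,\dots,p-1\}$. The coefficients of $\operatorname{per}C(x)$ are then nonnegative and less than $M=t!\,(tp)^t+1$. They are thus the base-$M$ digits of $\operatorname{per}C(M)$.

A list for this integer gives a list of polynomials over $\mathbb F_p$, of degree less than $t^2$, that contains $\operatorname{per}C(x)$. The list has size polynomial in $t_0$. Among the first polynomially many elements of $\mathbb F_p$, we can find a point $x_0$ at which distinct candidates take distinct values. Computing $\operatorname{per}C(x_0)$ recursively identifies the correct polynomial, and hence $\operatorname{per}B$.

There are at most $t_0$ levels, so the running time is polynomial and the total error is small. Since $p>t_0!$, the residue determines the original permanent. Computing that permanent is #P-complete [Val79], which proves the lemma. ∎
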